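\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SP}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Ran}{\mathrm{Ran}\,}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\wt}[1]{\widetilde{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of ergodicity of the spin-boson model]{A short proof of ergodicity of the spin-boson model at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"onenberg, Merkli and Song showed that for any nonzero coupling and small nonzero tunneling, the spin-boson Liouvillean has a simple kernel and otherwise purely absolutely continuous spectrum. We give a short proof, under weaker hypotheses. It uses a conjugate operator built from the positions of the two outermost bosons, whose commutator with the polaron-transformed Liouvillean is bounded.
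\end{abstract}

\maketitle

\section{Introduction and main result}

A spin $1/2$ coupled linearly to a massless scalar Bose field has the Hamiltonian
\[
H=H_S+d\Gamma(|k|)+\tfrac12 q_0\,\sigma_z\otimes\phi(h),\qquad H_S=-\tfrac12\Delta\sigma_x+\tfrac12\varepsilon\sigma_z .
\]
The real numbers $\Delta$, $\varepsilon$ and $q_0$ are the tunneling matrix element, the detuning and the coupling constant, $\sigma_x,\sigma_z$ are the Pauli matrices, $h\in L^2(\RR^3,d^3k)$ is the form factor, and $\phi(h)=(a^*(h)+a(h))/\sqrt2$.

By a formal expansion in $\Delta$, Leggett et al.\ \cite{Leggett} predicted that the spin relaxes to thermal equilibrium even if $q_0$ is large. For small $q_0$, return to equilibrium has been proven by several methods \cite{JP,BFS,DJ,FM,DK}. For arbitrary $q_0$ and small $\Delta$ it is a theorem of K\"onenberg, Merkli and Song \cite{KoMeSo}, and decay rates were obtained afterwards in \cite{KM}. Our purpose is to give a simple proof of the theorem of \cite{KoMeSo}.

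\medskip

We fix an inverse temperature $0<\beta<\infty$ and work in the glued Araki--Woods representation \cite{AW,JP}, with the conventions of \cite{KoMeSo}. Let $\mathcal F_\beta$ be the symmetric Fock space over $\hh=L^2(\RR\times S^2,du\,d\Sigma)$, with vacuum $\Omega$, and let $\mathcal H=\CC^2\otimes\CC^2\otimes\mathcal F_\beta$. For $v,w\in\hh$, the Weyl operators $W(v)=e^{i\phi(v)}$ obey
\begin{equation}\label{weyl}
\begin{split}
W(v)W(w)&=e^{-\frac i2\mathrm{Im}\SP{v}{w}}\,W(v+w),\\
W(v)\Omega&=e^{-\|v\|^2/4}\sum_{n\ge0}\frac{i^n}{\sqrt{2^n n!}}\,v^{\otimes n}.
\end{split}
\end{equation}
To a function $f$ on $\RR^3$, written in polar coordinates, one associates
\[
f_\beta(u,\Sigma)=\sqrt{\frac{u}{1-e^{-\beta u}}}\;|u|^{1/2}
\begin{cases} f(u,\Sigma),&u\ge0,\\ -\overline{f(-u,\Sigma)},&u<0.\end{cases}
\]
With the notation $\wt v(u,\Sigma)=\overline{v(-u,\Sigma)}$, this definition gives
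\begin{equation}\label{balance}
\wt f_\beta=-e^{-\beta u/2}f_\beta .
\end{equation}
The observables form the von Neumann algebra $\mathfrak M$ generated by the operators $O\otimes\one\otimes W(f_\beta)$, where $O$ is a $2\times2$ matrix and $f_\beta\in\hh$. Its modular conjugation $J$ satisfies $J(O\otimes\one\otimes W(f_\beta))J=\one\otimes\overline O\otimes W(\wt f_\beta)$.

We suppose throughout that $h_\beta\in\hh$, as is needed to define the model. The Liouvillean is
\begin{equation}\label{L}
L=L_0+\tfrac12q_0(V-JVJ),\qquad L_0=H_S\otimes\one-\one\otimes H_S+L_R,
\end{equation}
where $L_R=d\Gamma(u)$ and
\[
V=\sigma_z\otimes\one\otimes\phi(h_\beta),\qquad JVJ=-\one\otimes\sigma_z\otimes\phi(\wt h_\beta).
\]
It is essentially self-adjoint on the space $\mathcal D$ of vectors in $\dom(L_R)$ with finitely many bosons.\footnote{We recall the standard argument. Let $\xi\perp(L\pm i)\mathcal D$ have $n$-boson components $\xi_n$. The interaction is bounded on each sector, so $\xi^{(m)}=\sum_{n\le m}\xi_n\in\mathcal D$. The imaginary part of $\SP{\xi}{(L\pm i)\xi^{(m)}}=0$ gives $\|\xi^{(m)}\|^2\le c\sqrt{m+1}\,\|\xi_m\|\|\xi_{m+1}\|$. Since $\sum_m\|\xi_m\|\|\xi_{m+1}\|<\infty$, this forces $\xi=0$.}

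Let $\Omega_{0,\rm KMS}$ be the product of the Gibbs vector of $H_S$ with $\Omega$. The perturbation theory of KMS states \cite{BFS,DJ,DJP} shows, for all values of the parameters, that the unit vector
\[
\Omega_{\rm KMS}\propto e^{-\beta(L_0+\frac12q_0V)/2}\,\Omega_{0,\rm KMS}
\]
is well defined, is cyclic and separating for $\mathfrak M$, represents the coupled equilibrium state, and satisfies $L\Omega_{\rm KMS}=0$.

As in \cite{KoMeSo}, the regularity of $h$ is measured by the {\bf Condition (A$_\alpha$)}:
\begin{equation}\label{Aalpha}
(1+|i\partial_u|^\alpha)\,(ih/|k|)_\beta\in\hh .
\end{equation}

\begin{thm}\label{main}
For all $q_0,\Delta,\varepsilon\in\RR$ we have $\mathrm{spec}(L)=\RR$. Suppose that $q_0\ne0$, $h\ne0$, and that {\rm(A$_\alpha$)} holds for some $\alpha>1$. Then there is a $\Delta_0>0$, depending on $q_0,h,\beta,\varepsilon$, such that for $0<|\Delta|\le\Delta_0$:

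{\rm\bf(a)} Zero is the only eigenvalue of $L$, and $\ker L=\CC\,\Omega_{\rm KMS}$.

{\rm\bf(b)} $L$ has no singular continuous spectrum, and its absolutely continuous spectrum equals $\RR$.
\end{thm}

\begin{cor}[Return to equilibrium]\label{rte}
Under these hypotheses, every normal state $\omega$ of $\mathfrak M$ and every $O\in\mathfrak M$ satisfy
\[
\lim_{t\to\infty}\omega(e^{itL}Oe^{-itL})=\SP{\Omega_{\rm KMS}}{O\,\Omega_{\rm KMS}}.
\]
\end{cor}

{\em Remarks.} 1. Theorem \ref{main} contains Theorem 1.1 of \cite{KoMeSo}. There, (a) requires $\alpha>3/2$, (b) requires $\alpha>2$, and the golden rule relaxation rate of \cite{Leggett} is assumed to be nonzero. We replace the last assumption by $h\neq0$. This is necessary, since the kernel of $L$ is degenerate for $h=0$. The estimates of \cite{KoMeSo} involve $\varepsilon^{-1}$, while the proof below also covers $\varepsilon=0$.

2. The corollary follows in the usual way \cite{JP,BFS}. By the theorem and the Riemann--Lebesgue lemma, $e^{itL}$ tends weakly to the projection onto $\Omega_{\rm KMS}$. If $\psi=O'\Omega_{\rm KMS}$ with $O'\in\mathfrak M'$, then
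\[
\SP{\psi}{e^{itL}Oe^{-itL}\psi}=\SP{O'^*\psi}{e^{itL}O\,\Omega_{\rm KMS}}\to\|\psi\|^2\SP{\Omega_{\rm KMS}}{O\,\Omega_{\rm KMS}}.
\]
Such $\psi$ are dense, and all normal states of $\mathfrak M$ are vector states.

\bigskip

{\bf Outline of the strategy.} Following \cite{Leggett,KoMeSo}, we transform $L$ in Section \ref{sec2} into $\LL=\LL_0+\Delta I$, where $I$ is a bounded operator made of Weyl operators. In the variable $x=i\partial_u$, free bosons move to the right with unit speed. The conjugate operator of \cite{KoMeSo} is, up to a sign, the sum $x_1+\dots+x_n$ of all boson positions. Its commutator with $\LL_0$ is the number operator $N$, and each commutation with $I$ costs a factor $N^{1/2}$. Most of the work in \cite{KoMeSo} goes into controlling these unbounded operators. We take instead
\begin{equation}\label{Aintro}
A=\max(0,x_1,\dots,x_n)+\min(0,x_1,\dots,x_n).
\end{equation}
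Under the free motion, $A$ grows with speed $1$ or $2$ for every $n\ge1$. Moreover, $A$ is an integral over $r$ of projections which only test whether there is a boson beyond $\pm r$. The commutator of a Weyl operator with such a projection is bounded in norm by the tail of its test function. Hence $i[\LL,A]$ is bounded, and for small $\Delta$ it is strictly positive up to an operator of rank four.

In Section \ref{sec3}, the virial identity shows that eigenvectors lie within $O(\Delta)$ of the vacuum sector. A weak limit $\Delta\to0$ then leads to a linear equation which is solvable only for the Gibbs vector. This proves (a), for all eigenvalues at once and without a level shift operator. In Section \ref{sec4} we obtain (b) from a single differential inequality. No Feshbach map, no energy derivatives of resolvents and no estimates on $N$ are needed. From the literature we take only the perturbation theory of KMS states and textbook facts on Fock space and self-adjoint operators.

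Several of the ideas have earlier sources. Duerinckx and Shirley \cite{DS} introduced conjugate operators in which the sum of the boson positions is replaced by a regularized signed maximum, in order to avoid similar regularity problems in translation invariant models at zero temperature. The operator \eqref{Aintro} is a variant of theirs. What we add is that its commutators with Weyl operators are bounded, which we derive from its representation by projections. These projections are given by operators of the form $\Gamma(q)$, familiar from scattering theory \cite{DG}. The use of a virial bound on eigenvectors follows \cite{FM,KoMeSo}, and a limit of eigenvectors along $\Delta_n\to0$ appears, combined with the Feshbach map, in \cite{KM}. The differential inequality is Mourre's \cite{Mourre}, with an approximate commutator as in \cite[Chapter 7]{ABG}. It is short in our situation and we prove it in full.

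\section{Unitary transformation}\label{sec2}

Assume (A$_\alpha$) and put
\[
g=-q_0\,(ih/|k|)_\beta\in\hh,\qquad\text{so that}\qquad iug=q_0h_\beta,\quad iu\wt g=q_0\wt h_\beta .
\]
Let $\sigma_z\varphi_\pm=\pm\varphi_\pm$, $\sigma_\pm=|\varphi_\pm\rangle\langle\varphi_\mp|$ and $\varphi_{ss'}=\varphi_s\otimes\varphi_{s'}$ for $s,s'=\pm1$. The polaron transformation $U$ of \cite{Leggett,KoMeSo} acts on $\varphi_{ss'}\otimes\mathcal F_\beta$ as $W(v)$, with $v=\frac12(sg+s'\wt g)$. It gives
\begin{align}
\LL&:=ULU^*=\LL_0+\Delta I,\label{LL}\\
\LL_0&=\tfrac\varepsilon2(\sigma_z\otimes\one-\one\otimes\sigma_z)+L_R,\qquad I=-\tfrac12(\mathcal V-J\mathcal VJ),\nonumber
\end{align}
where
\begin{equation}\label{calV}
\mathcal V=\sum_\pm\sigma_\pm\otimes\one\otimes W(\pm g),\qquad J\mathcal VJ=\sum_\pm\one\otimes\sigma_\pm\otimes W(\pm\wt g).
\end{equation}
To verify \eqref{LL}, use on the core $\mathcal D$ the identity
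\[
W(v)^*L_RW(v)=L_R+\phi(iuv)+\tfrac12\SP{v}{uv}.
\]
Here $\phi(iuv)$ is the interaction in \eqref{L}, and $\SP{v}{uv}=0$ because $|v|$ is even in $u$. Thus $U^*\LL_0U$ is $L$ with $\Delta=0$. Next, $\SP{g}{\wt g}$ is real by \eqref{balance}, so no phases arise in \eqref{weyl}, and conjugation by $U$ turns $\sigma_x\otimes\one$ and $\one\otimes\sigma_x$ into the two operators \eqref{calV}. Since $I$ is bounded, $\dom(\LL)=\dom(\LL_0)$.

The KMS vector of $\LL_0$ is the unit vector
\begin{equation}\label{psi0}
\psi_0\propto(e^{-\beta\varepsilon/4}\varphi_{++}+e^{\beta\varepsilon/4}\varphi_{--})\otimes\Omega .
\end{equation}
Araki's theorem (\cite{Araki}, see also \cite[Section 5]{DJP}) says that for $Q=Q^*\in\mathfrak M$, the vector $e^{-\beta(\LL_0+Q)/2}\psi_0$ exists, belongs to the kernel of $\LL_0+Q-JQJ$, and has distance at most $e^{\beta\|Q\|/2}-1$ from $\psi_0$. Taking $Q=-\frac12\Delta\mathcal V$, we obtain vectors $\Psi_\Delta$ with
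\begin{equation}\label{araki}
\LL\Psi_\Delta=0,\qquad\lim_{\Delta\to0}\Psi_\Delta=\psi_0 .
\end{equation}

\section{Proofs: Eigenvalues of $\LL$}\label{sec3}

In this section (A$_\alpha$) holds with $\alpha>1$. We write $P=\one\otimes\one\otimes|\Omega\rangle\langle\Omega|$ and $\bar P=\one-P$. Integrals of operators are taken in the strong sense.

\subsection{Conjugate operator}

We represent $v\in\hh$ by its Fourier transform $(2\pi)^{-1/2}\int e^{iux}v(u,\Sigma)\,du$. Then $i\partial_u$ is multiplication by $x$, the map $v\mapsto\wt v$ is complex conjugation, and $L_R=-i(\partial_{x_1}+\dots+\partial_{x_n})$ on the $n$-boson sector. Condition \eqref{Aalpha} implies
\begin{equation}\label{tail}
\|\one(|x|>r)\,g\|=\|\one(|x|>r)\,\wt g\|\le c\,(1+r)^{-\alpha},\qquad r>0 .
\end{equation}
Let $X_\pm$ be multiplication by $\max(0,\pm x_1,\dots,\pm x_n)$ on the $n$-boson sector, with $X_\pm=0$ on the vacuum sector. The operator \eqref{Aintro} is the self-adjoint multiplication operator $A=X_+-X_-$. For $r,\ell>0$ define the bounded operators
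\begin{gather*}
S_r=\one(X_+>r)-\one(X_->r),\qquad B_r=i[I,S_r],\\
A_\ell=\int_0^\ell S_r\,dr=\min(X_+,\ell)-\min(X_-,\ell).
\end{gather*}
Since $|A_\ell|\le|A|$, we have $A_\ell\varphi\to A\varphi$ for $\varphi\in\dom(A)$ as $\ell\to\infty$. By $[Y,A]$ we always mean the strong limit of $[Y,A_\ell]$, which will be a bounded operator in each case.

\begin{lem}\label{key}
1. $A_\ell$ leaves $\dom(\LL_0)$ invariant, $[\LL_0,A_\ell]$ is bounded, and
\[
i[\LL_0,A]=M:=\one(X_+>0)+\one(X_->0),\qquad \bar P\le M\le2\bar P .
\]

2. We have $PB_rP=0$, and there is a constant $c$ such that for all $r>0$,
\begin{equation}\label{Bbounds}
\|B_r\|\le c\,(1+r)^{-\alpha},\qquad \int_0^\infty\|[B_r,S_{r'}]\|\,dr'\le c\,(1+r)^{1-\alpha}.
\end{equation}
\end{lem}

In particular, $b:=\int_0^\infty\|B_r\|\,dr$ is finite and independent of $\Delta$, and
\begin{equation}\label{comm}
i[\LL,A]=M+\Delta\int_0^\infty B_r\,dr .
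\end{equation}

\begin{proof}[Proof of Lemma \ref{key}]
1. On each sector, $A_\ell$ is a bounded Lipschitz function, and $iL_R$ is the derivative in the direction $(1,\dots,1)$. The Leibniz rule gives
\[
i[\LL_0,A_\ell]=\one(0<X_+<\ell)+\one(0<X_-<\ell).
\]
Both this operator and $A_\ell$ are bounded uniformly in $n$, so $A_\ell$ preserves $\dom(\LL_0)$. The right side tends strongly to $M$. If $n\ge1$ and $x_1\ne0$, then $X_+>0$ or $X_->0$. This gives the bounds on $M$.

2. Since $S_rP=0$, we have $PB_rP=0$. Split $\hh$ into the functions supported in $x\le r$ and those supported in $x>r$, and write $v=v'+v''$ accordingly. In the corresponding tensor factorization of $\mathcal F_\beta$,
\[
W(v)=W(v')\otimes W(v''),\qquad\one(X_+\le r)=\one\otimes|\Omega\rangle\langle\Omega| .
\]
As $\|(W(\pm v'')-\one)\Omega\|\le\|\phi(v'')\Omega\|=\|v''\|/\sqrt2$, we get
\[
\|[W(v),\one(X_+>r)]\|=\big\|\big[W(v'')-\one,|\Omega\rangle\langle\Omega|\big]\big\|\le\sqrt2\,\|\one(x>r)v\| .
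\]
The same holds for $X_-$, with $x<-r$ in place of $x>r$. By \eqref{calV} and \eqref{tail}, the first bound in \eqref{Bbounds} follows.

The operators $S_r$ commute with each other and have norm at most one. Hence $[B_r,S_{r'}]=[B_{r'},S_r]$, and
\[
\|[B_r,S_{r'}]\|\le2\min(\|B_r\|,\|B_{r'}\|)\le2c\,(1+\max(r,r'))^{-\alpha}.
\]
Integrating over $r'$ gives the second bound.
\end{proof}

\subsection{A bound on eigenvectors of $\LL$}

\begin{prop}\label{virial}
For any $\Delta\in\RR$, every normalized eigenvector $\psi$ of $\LL$ satisfies $\|\bar P\psi\|\le2b|\Delta|$.
\end{prop}

\begin{proof}
We have $\SP{\psi}{[\LL,A_\ell]\psi}=0$ for all $\ell$, so the expectation of \eqref{comm} in $\psi$ vanishes. Since $M\ge\bar P$ and $B_r=\bar PB_r+PB_r\bar P$,
\[
\|\bar P\psi\|^2\le|\Delta|\int_0^\infty|\SP{\psi}{B_r\psi}|\,dr\le2b|\Delta|\,\|\bar P\psi\| .\qedhere
\]
\end{proof}

\subsection{Eigenvalues of $\LL$}

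The next statement takes the place of the Fermi golden rule condition. It holds automatically, because processes involving many bosons can exchange any amount of energy with the spin.

\begin{prop}\label{fgr}
Let $g\ne0$. Suppose that $p\in\Ran P$ and $e\in\RR$ satisfy $\LL_0p=ep$ and $\bar PIp\in\Ran(\LL_0-e)$. Then $p\in\CC\psi_0$.
\end{prop}

\begin{proof}
We return to the variable $u$ and set $\rho(u)=\int_{S^2}|g(u,\Sigma)|^2d\Sigma$. This function is integrable. It is also bounded and continuous, since by (A$_\alpha$) the Fourier transform of $g$ lies in $L^1(\RR;L^2(S^2))$. Under the measure $|g^{\otimes n}|^2$, the total energy $E=u_1+\dots+u_n$ therefore has the continuous density $\rho^{*n}$, the $n$-fold convolution of $\rho$.

By \eqref{balance}, $\rho(-u)=e^{-\beta u}\rho(u)$. So $\rho>0$ on two intervals $(a-d,a+d)$ and $(-a-d,-a+d)$, for some $a,d>0$. Adding $n$ of these intervals alternately, we find that $\rho^{*n}>0$ on $(-nd,nd)$ if $n$ is even, and on $(a-nd,a+nd)$ if $n$ is odd. Thus for each $E_0\in\RR$ we have $\rho^{*n}(E_0)>0$ for all large $n$. For such $n$ and any continuous function $F$,
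\begin{equation}\label{shell}
\Big\|\frac{F(E)}{E-E_0}\,g^{\otimes n}\Big\|^2=\int_\RR\frac{|F(E)|^2}{(E-E_0)^2}\,\rho^{*n}(E)\,dE<\infty\quad\Longrightarrow\quad F(E_0)=0 .
\end{equation}

Write $p=\sum p_{ss'}\,\varphi_{ss'}\otimes\Omega$. By \eqref{calV}, the components of $-2Ip$ along $\varphi_{--}$ and $\varphi_{-+}$ are
\[
p_{+-}W(-g)\Omega-p_{-+}W(-\wt g)\Omega\qquad\text{and}\qquad p_{++}W(-g)\Omega-p_{--}W(\wt g)\Omega .
\]
By \eqref{weyl} and \eqref{balance}, their $n$-boson parts are nonzero multiples of
\[
\big(p_{+-}-(-1)^ne^{-\beta E/2}p_{-+}\big)\,g^{\otimes n}\qquad\text{and}\qquad\big(p_{++}-e^{-\beta E/2}p_{--}\big)\,g^{\otimes n}.
\]
On these two components, $\LL_0-e$ is multiplication by $E-e$ and by $E-e-\varepsilon$, respectively. Since $\bar PIp\in\Ran(\LL_0-e)$, we may apply \eqref{shell} to both. The first, used with one even and one odd $n$, gives $p_{+-}=p_{-+}=0$. Then $\LL_0p=0$, so $p=0$ or $e=0$. In the latter case the second gives $p_{++}=e^{-\beta\varepsilon/2}p_{--}$, and $p$ is a multiple of \eqref{psi0}.
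\end{proof}

\begin{thm}\label{eigen}
Let $g\neq0$. For all sufficiently small $\Delta\ne0$, every eigenvector of $\LL$ is a multiple of $\Psi_\Delta$.
\end{thm}

\begin{proof}
If not, there are nonzero $\Delta_j\to0$, real numbers $e_j$ and unit vectors $\xi_j\perp\Psi_{\Delta_j}$ such that
\begin{equation}\label{eveq}
(\LL_0-e_j)\xi_j=-\Delta_jI\xi_j .
\end{equation}
By Proposition \ref{virial}, the vectors $\chi_j=\Delta_j^{-1}\bar P\xi_j$ are bounded. As $P$ has finite rank, we may pass to a subsequence along which $\xi_j$ converges in norm to a unit vector $p\in\Ran P$, and $\chi_j$ converges weakly to some $\chi$. By \eqref{araki}, $p\perp\psi_0$.

The projection $P$ commutes with $\LL_0$, and $\LL_0P$ is bounded. Applying $P$ to \eqref{eveq} thus shows that $e_j$ has a limit $e$ and that $\LL_0p=ep$. Applying $\Delta_j^{-1}\bar P$ gives $(\LL_0-e_j)\chi_j=-\bar PI\xi_j$. In the limit,
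\[
\SP{(\LL_0-e)\varphi}{\chi}=-\SP{\varphi}{\bar PIp}\qquad\text{for all }\varphi\in\dom(\LL_0).
\]
Since $\LL_0$ is self-adjoint, $\chi\in\dom(\LL_0)$ and $(\LL_0-e)\chi=-\bar PIp$. Proposition \ref{fgr} gives $p\in\CC\psi_0$, a contradiction.
\end{proof}

Together with \eqref{LL} and $L\Omega_{\rm KMS}=0$, this proves Theorem \ref{main}(a).

\section{Proofs: Absolutely continuous spectrum of $\LL$}\label{sec4}

We first show that $\mathrm{spec}(L)=\RR$ for all values of the parameters. As in \cite{KoMeSo} we add a boson of prescribed energy, but we work with $L$ itself, so that (A$_\alpha$) is not needed. Let $\lambda\in\mathrm{spec}(L)$, $\mu\in\RR$, and let $v_j\in\hh$ be unit vectors supported in $|u-\mu|\le1/j$. They tend weakly to zero. Hence $[\phi(w),a^*(v_j)]=\SP{w}{v_j}/\sqrt2\to0$ for $w\in\hh$, and
\[
\|a^*(v_j)\xi\|^2=\|\xi\|^2+\|a(v_j)\xi\|^2\to\|\xi\|^2
\]
for every $\xi$ with finitely many bosons. Also, $[L_R,a^*(v_j)]=a^*(uv_j)$ and $\|(u-\mu)v_j\|\le 1/j$. For a unit vector $\psi\in\mathcal D$ it follows that
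\[
(L-\lambda-\mu)\,a^*(v_j)\psi-a^*(v_j)(L-\lambda)\psi\to0,
\]
and so $\mathrm{dist}(\lambda+\mu,\mathrm{spec}(L))\le\|(L-\lambda)\psi\|$. The infimum of the right side over $\psi$ is zero, because $\mathcal D$ is a core. Thus $\lambda+\mu\in\mathrm{spec}(L)$ for every $\mu$.

\medskip

Absolute continuity comes from the following resolvent bound.

\begin{thm}\label{lap}
Assume {\rm(A$_\alpha$)} with $\alpha>1$, and let $b|\Delta|\le1/2$. If $\lambda\in\RR$ is not an eigenvalue of $\LL$, then there is an $\eta_0>0$ such that for each $\varphi\in\dom(A)$,
\[
\sup\big\{|\SP{\varphi}{(\LL-z)^{-1}\varphi}|\ :\ |\mathrm{Re}\,z-\lambda|\le\eta_0,\ \mathrm{Im}\,z>0\big\}<\infty .
\]
\end{thm}

By Stone's formula, the spectral measure of $\varphi$ then has a bounded density on $(\lambda-\eta_0,\lambda+\eta_0)$. Since $\dom(A)$ is dense, the spectrum of $\LL$ is purely absolutely continuous there. For small $\Delta\ne0$ this applies to every $\lambda\neq0$, by Theorem \ref{eigen}. So there is no singular continuous spectrum, and the absolutely continuous spectrum is a closed set containing $\RR\setminus\{0\}$. This proves Theorem \ref{main}(b).

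\subsection{Proof of Theorem \ref{lap}}

Since $\lambda$ is not an eigenvalue, the projection $\one(|\LL-\lambda|\le d)$ tends strongly to zero as $d\to0$. As $P$ has finite rank, we can fix $0<d\le1$ with $\|P\,\one(|\LL-\lambda|\le d)\|\le1/4$. Then
\begin{equation}\label{Psmall}
\|P\psi\|\le\tfrac14\|\psi\|+d^{-1}\|(\LL-\lambda)\psi\|,\qquad\psi\in\dom(\LL).
\end{equation}
Set $\eta_0=d/48$. Let $z$ and $\varphi$ be as in the theorem and let $0<\eta\le\eta_0$. Below, $c$ denotes constants independent of $z$ and $\eta$. We cut off the tail of the commutator \eqref{comm} and define
\[
C_\eta=M+\Delta\int_0^\infty\frac{B_r}{1+\eta r}\,dr,\qquad T_\eta=\LL-z-i\eta C_\eta .
\]
The operator $C_\eta$ is self-adjoint. By Lemma \ref{key} and $b|\Delta|\le1/2$, it satisfies $\|C_\eta\|\le3$ and $C_\eta\ge\frac12-P$.

\medskip

{\em The quadratic estimate.} For $\psi\in\dom(\LL)$ we have
\[
\|(\LL-\lambda)\psi\|\le\|(\LL-z)\psi\|+\eta_0\|\psi\|\le\|T_\eta\psi\|+4\eta_0\|\psi\|,
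\]
so \eqref{Psmall} gives $\|P\psi\|\le\frac13\|\psi\|+d^{-1}\|T_\eta\psi\|$. We insert this into
\[
-\mathrm{Im}\SP{\psi}{T_\eta\psi}\ge\eta\SP{\psi}{C_\eta\psi}\ge\eta\big(\tfrac12\|\psi\|^2-\|P\psi\|^2\big)
\]
and obtain
\begin{equation}\label{quad}
\|\psi\|^2\le4\eta^{-1}|\SP{\psi}{T_\eta\psi}|+8d^{-2}\|T_\eta\psi\|^2 .
\end{equation}
The same argument, with the opposite sign of the imaginary part, gives \eqref{quad} for $T_\eta^*$. The closed operators $T_\eta$ and $T_\eta^*$ are therefore bounded below in norm, and $T_\eta$ has a bounded inverse $G_\eta$. Put $F(\eta)=\SP{\varphi}{G_\eta\varphi}$. Taking $\psi=G_\eta\varphi$ in \eqref{quad}, and $\psi=G_\eta^*\varphi$ in its analogue for $T^*_\eta$, yields
\begin{equation}\label{Gbound}
\|G_\eta\varphi\|^2+\|G_\eta^*\varphi\|^2\le c\,\eta^{-1}(1+|F(\eta)|).
\end{equation}
In particular $|F(\eta_0)|^2\le c\,(1+|F(\eta_0)|)$, so that $|F(\eta_0)|\le c$.

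\medskip

{\em The differential inequality.} The map $\eta\mapsto\eta C_\eta$ is continuously differentiable in norm, with derivative $M+\Delta\int_0^\infty(1+\eta r)^{-2}B_r\,dr$. Using \eqref{comm} and $[M,A_\ell]=0$, we find
\[
K_\eta:=\partial_\eta T_\eta-[T_\eta,A]=i\Delta\int_0^\infty\Big\{\Big(1-\frac1{(1+\eta r)^2}\Big)B_r+\frac{\eta}{1+\eta r}\,[B_r,A]\Big\}\,dr .
\]
Here $[B_r,A]=\int_0^\infty[B_r,S_{r'}]\,dr'$, and all integrals converge absolutely by \eqref{Bbounds}. Fix $0<\delta<\min(1,\alpha-1)$. Both $1-(1+\eta r)^{-2}$ and $\eta(1+r)/(1+\eta r)$ are at most $2\min\{1,\eta(1+r)\}\le2\eta^\delta(1+r)^\delta$. Hence \eqref{Bbounds} gives
\begin{equation}\label{Kbound}
\|K_\eta\|\le c\,\eta^\delta\int_0^\infty(1+r)^{\delta-\alpha}\,dr\le c\,\eta^\delta .
\end{equation}
We have $\partial_\eta G_\eta=-G_\eta(\partial_\eta T_\eta)G_\eta$. Moreover, $G_\eta[T_\eta,A_\ell]G_\eta=A_\ell G_\eta-G_\eta A_\ell$, because $A_\ell$ preserves $\dom(\LL)$. Letting $\ell\to\infty$, we arrive at
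\[
F'(\eta)=\SP{G_\eta^*\varphi}{A\varphi}-\SP{A\varphi}{G_\eta\varphi}-\SP{G_\eta^*\varphi}{K_\eta G_\eta\varphi}.
\]
By \eqref{Gbound} and \eqref{Kbound},
\[
|F'(\eta)|\le c\,(\eta^{-1/2}+\eta^{\delta-1})\,(1+|F(\eta)|).
\]
The factor $\eta^{-1/2}+\eta^{\delta-1}$ is integrable on $(0,\eta_0]$. Gronwall's inequality, started at $\eta_0$, shows that $|F(\eta)|\le c$ for all $\eta$ and $z$. For fixed $z$, the operator $G_\eta$ tends to $(\LL-z)^{-1}$ in norm as $\eta\to0$, since $\|\eta C_\eta\|\le3\eta$. Therefore $|\SP{\varphi}{(\LL-z)^{-1}\varphi}|\le c$. \hfill\qed

\end{document}
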